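# Splitting filtered fiber functors without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved that filtered fiber functors on a Tannakian category over a field split fpqc-locally. Over other base rings, splitting was known for smooth groups. We prove fpqc-local splitting over any base ring for every flat affine group whose regular representation is locally finite. This includes all finitely presented flat affine groups, and all flat affine groups over noetherian rings. The index group may be partially ordered, and we determine exactly which orders are allowed. We also determine when no covering is needed. For finitely presented groups, all filtrations over a ring $R$ split if and only if $R$ is Witt-perfect. For arbitrary Tannakian categories in characteristic $p$, they all split if and only if the Frobenius of $R$ is surjective.

## 1. Introduction

### 1.1. Setting

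Rings are commutative. Let $\Gamma$ be a partially ordered abelian group, and put $\Gamma_+=\{\gamma\ge0\}$.

A *$\Gamma$-filtered module* over a ring $R$ is a finite projective module $M$ with submodules $F^\gamma M$ that have the form $\bigoplus_{\beta\ge\gamma}M^\beta$ for some unspecified grading of $M$. A sequence is exact if it is exact on each $F^\gamma$. For $\Gamma=\mathbb Z$ these are the usual filtrations by direct summands. A *filtered fiber functor* is an exact linear tensor functor with values in filtered modules. A *splitting* of it is a choice of such gradings that is functorial and compatible with tensor products.

Put $D=\operatorname{Spec}\mathbb Z[\Gamma]$ and $\mathbb A_R=\operatorname{Spec}R[\Gamma_+]$, with monomials $t^\gamma$. The scheme $\mathbb A_R$ has a section $0$, where $t^\gamma=0$ for $\gamma>0$, and a section $1$, where all $t^\gamma=1$. The Rees construction $M\mapsto\bigoplus F^\gamma M\,t^{-\gamma}$ is an exact tensor equivalence from filtered modules to $D$-equivariant vector bundles on $\mathbb A_R$. It is essentially surjective because, by the graded Nakayama lemma, every such bundle is pulled back from its fiber at $0$.

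Let $\mathcal G$ be an fpqc gerbe over a ring $k$, and let $R$ be a $k$-algebra. A *$\Gamma$-filtered object* of $\mathcal G$ over $R$ is a $D$-equivariant object $\varphi$ of $\mathcal G(\mathbb A_R)$. Let $\operatorname{gr}\varphi$ be its fiber at $0$, and let $\varphi^0$ be the pullback of $\operatorname{gr}\varphi$ to $\mathbb A_R$. A *splitting* of $\varphi$ is an equivariant isomorphism $\varphi^0\to\varphi$ that is the identity over $0$. Write $\operatorname{Spl}(\varphi)$ for the functor of splittings on $R$-algebras.

For the gerbe of fiber functors of a Tannakian category [D], these are exactly the filtered fiber functors and their splittings. The same holds for $BG$ and the category $\operatorname{Rep}^\circ G$ of dualizable representations, provided the flat affine group $G$ has *enough* of them, meaning that they generate all representations [W, §1.2].

Call a flat affine group scheme $G$ an **LF group** if $\mathcal O(G)$ is the union of its subcomodules that are finitely generated over the base ring. Taking images shows that this property passes to base changes and to flat closed subgroups. The following are LF groups:

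* every flat affine group over a noetherian ring [Se, §1.5];
* every finitely presented flat affine group, since it descends to a noetherian subring;
* every flat affine group with enough dualizable representations.

Call a gerbe *LF* if, over some faithfully flat extension of $k$, it has an object whose automorphism group is LF. Call it *finitely presented* if this group can be taken finitely presented. The gerbe of every Tannakian category over a field is LF.

### 1.2. Previous results

Saavedra Rivano asked whether filtered fiber functors split fpqc-locally. Deligne proved this for neutral categories in characteristic zero and for reductive groups [SR, IV.2].

Ziegler [Z1] proved it for all Tannakian categories over a field, with $\Gamma=\mathbb Z$. He also showed that no covering of an affine base is needed when the group is pro-smooth. Anschütz [A] treated $\Gamma\subset\mathbb Q$, and Ziegler notes in [Z2] that his argument works for any totally ordered $\Gamma$.

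Over general base rings, Cornut [C] treated many reductive groups. The strongest results I know are these two.

* Ziegler [Z2] proves splitting over affine bases for **smooth** affine groups with enough dualizable representations, with $\Gamma$ totally ordered.
* Wedhorn [W] proves splitting for torsors on $[\mathbb A^1_R/\mathbb G_m]$ under **smooth** quasi-affine groups. His lifting theorem also applies to torsors under smooth groups on toric cones. Over $\mathbb C$, see also [BDP].

### 1.3. New results

Call $\Gamma$ *weakly unperforated* if $n\gamma>0$ for some $n\ge1$ implies $\gamma>0$. Examples are totally ordered groups, and lattices ordered by a convex cone containing no line.

**Theorem A.** *Let $\Gamma$ be weakly unperforated, let $\mathcal G$ be an LF gerbe over any ring, and let $\varphi$ be a $\Gamma$-filtered object of $\mathcal G$ over $R$. Then $\operatorname{Spl}(\varphi)$ is a torsor under a flat affine $R$-group scheme. In particular, $\varphi$ splits fpqc-locally.*

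*If $\Gamma$ is not weakly unperforated, then for some prime $p$ there is a $\Gamma$-filtered fiber functor on $\operatorname{Rep}_{\mathbb F_p}(\alpha_p\rtimes\mathbb G_m)$ over $\mathbb F_p$ that splits over no nonzero ring.*

The first assertion is local, so it holds over any base scheme. For $\Gamma=\mathbb Z$ and a gerbe over a field, it gives the main theorem of [Z1].

**Theorem B.** *For a ring $R$ the following are equivalent.*

(a) *For every prime $p$ and every $n\ge1$, the Frobenius $F:W_{n+1}(R)\to W_n(R)$ of $p$-typical Witt vectors is surjective.*

(b) *For every prime $p$, the Frobenius of $R/pR$ is surjective, and $p\in\mathfrak m^2$ for every maximal ideal $\mathfrak m$ containing $p$.*

(c) *For every weakly unperforated $\Gamma$, every $\Gamma$-filtered object over $R$ of a finitely presented gerbe splits over $R$.*

(d) *For every flat affine group $G$ of finite type over $\mathbb Z$, every $\mathbb Z$-filtered fiber functor on $\operatorname{Rep}^\circ G$ over $R$ splits over $R$.*

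Rings satisfying (a) are called *Witt-perfect*. Davis and Kedlaya [DK] studied this condition and gave criteria similar to (b). Condition (b) holds for $\mathbb Q$-algebras, for $\mathbb F_p$-algebras with surjective Frobenius, for integral perfectoid rings, and for $\overline{\mathbb Z}$.

**Corollary B′.** *Let $\Gamma$ be weakly unperforated, and let $\varphi$ be a $\Gamma$-filtered object of a finitely presented gerbe over an arbitrary ring $R$. Then $\varphi$ splits over a finite free extension of $R$, obtained by finitely many steps $R'\to R'[x]/(x^\ell-r)$ with $\ell$ prime. If $R$ is an $\mathbb F_p$-algebra, one can take every $\ell=p$, and $\varphi$ also splits after pullback by a power of Frobenius.*

Over a field we can drop finite presentation.

**Theorem C.** *Let $k$ be a field and $R$ a $k$-algebra. The following are equivalent.*

(a) *Either $\operatorname{char}k=0$, or the Frobenius of $R$ is surjective.*

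(b) *For every Tannakian category $\mathcal T$ over $k$ and every weakly unperforated $\Gamma$, every $\Gamma$-filtered fiber functor on $\mathcal T$ over $R$ splits over $R$.*

*Consequently, every affine $k$-scheme has a single covering by a faithfully flat universal homeomorphism that splits all these functors, for all $\mathcal T$ and $\Gamma$ at once.*

Corollary B′ and Theorem C strengthen the conclusion of Ziegler's main theorem even in its original setting. We do not treat non-affine groups, and we do not know whether the LF condition can be removed from Theorem A.

### 1.4. Method

The proof of Theorem A intersects a filtration with an opposite one and uses Nakayama's lemma. Ziegler [Z1, §5] uses this device to spread out a splitting already found at a point. We apply it instead on the total space of $\operatorname{Isom}(\varphi^0,\varphi)$, near its tautological point over $0$. No initial splitting and no structure theory are then needed.

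Theorems B and C rest on a vanishing theorem for torsors, Proposition 4.1. Its proof proceeds degree by degree, in the manner of Lazard's buds [L].

## 2. Splittings as an attractor

A *pointed scheme* will mean an affine $R$-scheme $X=\operatorname{Spec}A$ with a $D$-action and a fixed section. Equivalently, $A$ is a $\Gamma$-graded algebra with a graded augmentation $\varepsilon:A\to R$. Put $J=\ker\varepsilon$. For a subset $Q\subset\Gamma$ that is closed under addition and omits $0$, define
$$A^Q=A/(J_\gamma:\gamma\notin Q),\qquad X^Q=\operatorname{Spec}A^Q .$$
This is an attractor with prescribed limit; compare [M].

The algebra $A^Q$ is universal among augmented graded algebras under $A$ whose augmentation ideal lies in degrees in $Q$. That class is closed under tensor products. Hence $X\mapsto X^Q$ preserves products and fiber products of pointed schemes. It also commutes with base change in $R$, and $(X^Q)^{Q'}=X^{Q\cap Q'}$.

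If $A$ is generated by homogeneous elements $x_i\in J$, then $A^Q=A/(x_i:\deg x_i\notin Q)$. So the construction preserves finite presentation.

Let $D$ act on a flat affine group $G$ by group automorphisms. A *pointed $G$-torsor* is a right $G$-torsor $X\to Y$ such that $X\to Y$ and the action $X\times G\to X$ are morphisms of pointed schemes. Then $G^Q$ is a closed subgroup of $G$, and
$$X^Q\times G^Q\xrightarrow{\ \sim\ }X^Q\times_{Y^Q}X^Q. \tag{1}$$

From now on $Q=\{\gamma>0\}$. Note that $\mathbb A_R^Q=\mathbb A_R$.

Let $\varphi$ be a filtered object of an LF gerbe. Let $G$ be the automorphism group of the object underlying $\operatorname{gr}\varphi$. By descent $G$ is flat and affine, and it becomes LF after a faithfully flat extension of $R$. The group $D$ acts on $G$ by conjugation. The scheme
$$X_\varphi=\operatorname{Isom}_{\mathbb A_R}(\varphi^0,\varphi)\longrightarrow\mathbb A_R$$
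of all isomorphisms, equivariant or not, is a pointed $G$-torsor. Its base point is the identity over $0$.

**Lemma 2.1.** *The functor $\operatorname{Spl}(\varphi)$ is represented by the fiber of $X_\varphi^Q\to\mathbb A_R$ over $1$.*

*Proof.* Write $X_\varphi=\operatorname{Spec}A$. A splitting is a morphism $A\to R[\Gamma_+]$ of augmented graded $R[\Gamma_+]$-algebras. It factors through $A^Q$. Such morphisms on $A^Q$ are exactly the maps $a\mapsto\lambda(a)t^{\deg a}$, where $\lambda:A^Q\to R$ is an $R$-algebra map with $\lambda(t^\gamma)=1$ for all $\gamma\ge0$. The same holds after any base change. ∎

## 3. Flatness of attractors

**Proposition 3.1.** *Let $\Gamma$ be weakly unperforated, let $G$ be an LF group with $D$-action, and let $X\to Y$ be a pointed $G$-torsor. Then $G^Q$ is flat, and $X^Q\to Y^Q$ is a $G^Q$-torsor.*

By (1), it suffices to prove that $X^Q\to Y^Q$ is faithfully flat. Flatness of $G^Q$ is the special case $X=G$, $Y=\operatorname{Spec}R$. Replacing $X\to Y$ by its pullback to $Y^Q$, we may assume $Y=Y^Q$.

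### 3.1. The totally ordered case

Assume that $\Gamma$ is totally ordered. Write $G=\operatorname{Spec}H$, $X=\operatorname{Spec}A$ and $Y=\operatorname{Spec}B$. Thus $B=R\oplus B_{>0}$. Let $e:H\to R$ be the counit and $\delta:A\to A\otimes H$ the coaction. Unmarked tensor products are over $R$. Put
$$A^\circ=(1+J_0)^{-1}A .$$
This is a graded flat $B$-algebra. The augmentation extends to it, with kernel $J^\circ$, and $1+J^\circ_0$ consists of units. The quotient map extends to $\pi:A^\circ\to A^Q$. We shall construct a $B$-algebra section of $\pi$.

**Step 1: associated modules.** For a graded left $H$-comodule $(V,\rho)$, put
$$M(V)=\ker\bigl(\delta\otimes1-1\otimes\rho:\ A\otimes V\to A\otimes H\otimes V\bigr).$$
This is a graded $B$-module. Faithfully flat descent along the torsor says that the natural map $A\otimes_BM(V)\to A\otimes V$ is an isomorphism. Base change along $\varepsilon$ gives
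$$\varepsilon:\ M(V)/B_{>0}M(V)\xrightarrow{\ \sim\ }V. \tag{2}$$

Suppose that $V$ is finitely generated over $R$, and is nonzero exactly in the degrees $\gamma_1<\dots<\gamma_s$. By descent, $M(V)$ is finitely generated over $B$. A finitely generated graded $B$-module $N$ with $N=B_{>0}N$ vanishes, as one sees from a generator of least degree. So (2) shows that $M(V)$ is generated in the degrees $\gamma_i$.

Put $V^\circ=A^\circ\otimes V$. We write $V^\circ_\gamma=A^\circ\otimes V_\gamma$, $V^\circ_{\ge\gamma}=A^\circ\otimes V_{\ge\gamma}$, and so on. Let $F_{<\gamma}\subset V^\circ$ be the $A^\circ$-submodule generated by the images of the $M(V)_\beta$ with $\beta<\gamma$. Define $F_{\le\gamma}$ similarly. These submodules are graded for the total degree, and they jump only at the $\gamma_i$.

**Step 2: opposite filtrations.** We claim that for all $\gamma$,
$$V^\circ=F_{<\gamma}\oplus V^\circ_{\ge\gamma}. \tag{3}$$
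This is clear for $\gamma\le\gamma_1$. Suppose that it holds for $\gamma=\gamma_i$.

For $v\in V_\gamma$ choose $m\in M(V)_\gamma$ with $\varepsilon(m)=v$. Let $q(v)$ be the projection of $m$ to $V^\circ_{\ge\gamma}$ in (3). By (2), it does not depend on $m$. Extend $q$ to an $A^\circ$-linear map $V^\circ_\gamma\to V^\circ_{\ge\gamma}$.

The element $q(v)$ has total degree $\gamma$. Also $\varepsilon(q(v))=v$, because $\varepsilon(F_{<\gamma})\subset V_{<\gamma}$. Therefore
$$q(v)-1\otimes v\in\bigoplus_{\beta\ge\gamma}J^\circ_{\gamma-\beta}\otimes V_\beta. \tag{4}$$

So the component $V^\circ_\gamma\to V^\circ_\gamma$ of $q$ is $1-\nu$, where $\nu$ acts on a finite generating set of $V_\gamma$ by a matrix with entries in $J^\circ_0$. The characteristic polynomial $\chi$ of this matrix satisfies $\chi(\nu)=0$, and $\chi(1)\in1+J^\circ_0$ is a unit. Hence $1-\nu$ is invertible. It follows that $q$ is injective on $V^\circ_\gamma$, and that
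$$V^\circ_{\ge\gamma}=q(V^\circ_\gamma)\oplus V^\circ_{>\gamma},\qquad F_{\le\gamma}=F_{<\gamma}\oplus q(V^\circ_\gamma).$$
Thus $V^\circ=F_{\le\gamma}\oplus V^\circ_{>\gamma}$, which proves (3) by induction.

We have also constructed an $A^\circ$-linear automorphism $q_V$ of $V^\circ$ with $q_V(V^\circ_{<\gamma})=F_{<\gamma}$ for all $\gamma$. It has the following characterization:

> $(*)$ For $m\in M(V)_\gamma$, the element $q_V(1\otimes\varepsilon(m))$ is the unique element of $V^\circ_{\ge\gamma}$ congruent to $m$ modulo $F_{<\gamma}$.

**Step 3: multiplicativity.** By $(*)$, the map $q_V$ is natural in $V$, and it is the identity for the trivial comodule $R$. Multiplication in $A$ maps $M(V)_\gamma\times M(W)_{\gamma'}$ to $M(V\otimes W)_{\gamma+\gamma'}$. It therefore maps both $F_{<\gamma}\otimes F_{\le\gamma'}$ and $F_{\le\gamma}\otimes F_{<\gamma'}$ into $F_{<\gamma+\gamma'}$. Now $(*)$ gives $q_{V\otimes W}=q_V\otimes q_W$.

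The homogeneous components of the elements of a finitely generated subcomodule of $H$ span a finitely generated graded subcomodule. Since $G$ is LF, $H$ is the directed union of such graded subcomodules. The $q_V$ therefore define an automorphism $q_H$ of $A^\circ\otimes H$. The multiplication and unit of $H$ are graded comodule maps, so $q_H$ is an automorphism of $A^\circ$-algebras.

**Step 4: the section.** Define a $B$-algebra map
$$r=(1\otimes e)\circ q_H^{-1}\circ\delta:\ A\to A^\circ .$$
Let $a\in A_\gamma$. By coassociativity, $\delta(a)$ lies in $M(H)_\gamma=\varinjlim M(V)_\gamma$. By $(*)$,
$$q_H^{-1}\delta(a)-1\otimes(\varepsilon\otimes1)\delta(a)\in A^\circ\otimes H_{<\gamma}.$$
If $\gamma\le0$, then $e$ kills $H_{<\gamma}$, and so $r(a)=\varepsilon(a)$. Hence $r$ factors through $A^Q$.

By (4), $q_H$ becomes the identity after base change along $\pi$. Hence $\pi(r(a))=\pi(a)$ for all $a\in A$. So $A^Q$ is a direct summand of the flat $B$-module $A^\circ$, and is flat over $B$.

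**Step 5: surjectivity.** Let $y:B\to\kappa$ be a ring map to a field. Define a graded map $B\to\kappa[\Gamma_+]$ by $b\mapsto y(b)t^{\deg b}$. The algebra $A^Q\otimes_B\kappa[\Gamma_+]$ maps onto $\kappa$ by the augmentations, so it is nonzero. It is flat over the domain $\kappa[\Gamma_+]$, so its localization $A^Q\otimes_B\kappa[\Gamma]$ is nonzero.

A graded $\kappa[\Gamma]$-module is free. Hence the fiber at $1$, which is $A^Q\otimes_{B,y}\kappa$, is nonzero. This proves Proposition 3.1 for totally ordered $\Gamma$.

### 3.2. The general case

We claim that for each $\gamma\notin Q$ there is a homomorphism $w$ from $\Gamma$ to a totally ordered group with $w(Q)>0$ and $w(\gamma)\le0$.

Call a subset of $\Gamma\otimes\mathbb Q$ a *cone* if it omits $0$ and is closed under sums and positive rational multiples. If $C$ is a cone and $v\notin C\cup\{0\}$, then $C$ and $-v$ generate a cone. Hence every maximal cone defines a total order. The positive rational multiples of elements of $Q$ form a cone. By weak unperforation, this cone omits the image of $\gamma$. Enlarge it to a maximal cone, containing $-\gamma$ if the image of $\gamma$ is nonzero. This proves the claim.

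Thus $Q=\bigcap_iQ_i$, where $Q_i=\{w_i>0\}$ for homomorphisms $w_i$ to totally ordered groups. Apply §3.1 to the gradings induced by $w_i$. It shows that $G^{Q_i}$ is flat, hence LF, and that $X^{Q_i}\to Y$ is a torsor under it. These schemes still carry their $D$-actions, so we can repeat the argument with another index.

It follows that $A^{Q'}$ is faithfully flat over $B$ for every finite intersection $Q'$ of the $Q_i$. The algebra $A^Q$ is the filtered colimit of these algebras, so it is faithfully flat too. This proves Proposition 3.1. ∎

**Proof of the first part of Theorem A.** By Lemma 2.1 and (1), it suffices to show that $G^Q$ is flat and that $X_\varphi^Q\to\mathbb A_R$ is faithfully flat. Both can be checked after a faithfully flat extension of $R$ over which $G$ is LF. There Proposition 3.1 applies. ∎

## 4. Torsors under contracted groups

**Proposition 4.1.** *Let $R$ satisfy condition (b) of Theorem B. Let $U$ be a finitely presented flat affine $R$-group with a $D$-action such that $U^Q=U$. Then every $U$-torsor $Z$ over $\operatorname{Spec}R$ has an $R$-point.*

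We use the following consequence of (b).

**Lemma 4.2.** *Assume (b). A maximal ideal $\mathfrak m$ of residue characteristic $p>0$ is generated, for each $j\ge1$, by the $j$-th powers of its elements.*

*Proof.* Let $\mathfrak a$ be the ideal generated by these powers. Choose $i$ with $p^i\ge j$. Each element of $\mathfrak m$ has the form $y^{p^i}+pz$, necessarily with $y\in\mathfrak m$. So $\mathfrak m/\mathfrak a$ is generated by $p$. Since $p\in\mathfrak m^2$, we have $(p)=(p^2)$ in $R/\mathfrak a$. Hence $(p)=(p^j)=0$ there. ∎

Put $K=\mathcal O(U)$. It is generated in finitely many degrees $\gamma_i\in Q$. No nontrivial combination of the $\gamma_i$ with nonnegative integer coefficients is torsion. By Gordan's separation theorem, some homomorphism from the group they generate to $\mathbb Z$ is positive on all of them.

We regrade $K$ by this homomorphism. Thus $K=R\oplus K_+$ is a graded Hopf algebra with $K_+=\bigoplus_{n\ge1}K_n$. Each $K_n$ is flat and finitely presented, hence finite projective.

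We need Borel's structure theorem [MM, Theorem 7.11], applied after doubling degrees. For a map from $R$ to a perfect field $\kappa$, it gives an isomorphism of graded algebras
$$K\otimes\kappa\cong\kappa[x_1,\dots,x_m]/(x_1^{q_1},\dots,x_s^{q_s}). \tag{5}$$
Here $s=0$ in characteristic $0$. In characteristic $p$, the $q_i>1$ are powers of $p$. In particular $K$ is syntomic over $R$.

### 4.1. Obstruction modules

Let $M$ be an $R$-module and $n\ge1$. A *cocycle of degree $n$* is a symmetric bilinear map $f:K_+\times K_+\to M$, supported in total degree $n$, with $f(ab,c)=f(a,bc)$. A *coboundary* is a cocycle $(a,b)\mapsto g(ab)$, where $g:K_n\to M$ is linear. Let $E_n(M)$ be the module of cocycles modulo coboundaries, and put $E_n=E_n(R)$.

**Lemma 4.3.** *The module $E_n$ is finitely generated, and the natural map $E_n\otimes M\to E_n(M)$ is bijective.*

*Proof.* Since $K_n$ is projective, $E_n(M)$ classifies graded square-zero extensions of the $R$-algebra $K$ by $M$ placed in degree $n$. Write $K=P/I$, with $P$ a polynomial ring on finitely many variables of positive degree. The usual description of square-zero extensions gives
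$$E_n(M)=\operatorname{coker}\Bigl(\operatorname{Hom}\bigl((P_+/P_+^2)_n,M\bigr)\to\operatorname{Hom}\bigl((I/P_+I)_n,M\bigr)\Bigr). \tag{6}$$
As $K$ is syntomic, $I/I^2$ is finite projective over $K$ [St]. So $I/P_+I=(I/I^2)\otimes_KR$ is finite projective over $R$, as is $P_+/P_+^2$. The lemma follows from (6). ∎

### 4.2. Buds

Write $Z=\operatorname{Spec}C$, with coaction $\delta:C\to C\otimes K$. Put
$$C_{\le n}=\delta^{-1}(C\otimes K_{\le n}),\qquad \mathcal C=\bigoplus_{n\ge0}C_{\le n}t^n.$$
These constructions commute with flat base change. For the trivial torsor, $C_{\le n}=K_{\le n}$ and $\mathcal C\cong K[t]$. Faithfully flat descent therefore gives the following facts.

* We have $C_{\le0}=R$ and $\delta(C_{\le n})\subset\bigoplus_jC_{\le n-j}\otimes K_j$. So $\delta$ induces a graded coaction $\mathcal C\to\mathcal C\otimes K$.
* Taking the component $j=n$ identifies $\mathcal C/t\mathcal C$ with $K$ as a comodule algebra.
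* The $R[t]$-algebra $\mathcal C$ is finitely presented, and $\mathcal C/(t-1)=C$.

Since the $K_n$ are projective, $\mathcal C\cong K[t]$ as a graded $R[t]$-module.

Let $R'$ be an $R$-algebra and $n\ge1$. An *$n$-bud* of $Z$ over $R'$ is a graded $R[t]$-linear map
$$z:\mathcal C\to R'[t]/(t^{n+1})$$
whose reduction modulo $t^n$ is a ring homomorphism. Its *defect* $f_z$ is defined by
$$z(a)z(b)-z(ab)=f_z(\bar a,\bar b)\,t^n,$$
where bars denote images in $K$. Expanding $z(a)z(b)z(c)$ in two ways shows that $f_z$ is an $R'$-valued cocycle of degree $n$.

Replacing $z$ by $z+g\,t^n$, for $g:K_n\to R'$, subtracts the coboundary of $g$ from $f_z$. An $n$-bud with zero defect lifts to an $(n+1)$-bud, and the values of the lift on the module generators $K_{n+1}$ can be any linear map $K_{n+1}\to R't^{n+1}$.

We regard buds of the trivial torsor $U$ as graded $R$-linear maps on $K$. They form a group under convolution. The identity is the counit $e$, and $u^{-1}=\sum_{i=0}^n(e-u)^{*i}$. This group acts on the $n$-buds of $Z$ by $z*u=(z\otimes u)\circ\delta$. For $r\in R'$, let $r\cdot u$ be $u$ followed by the substitution $t\mapsto rt$. Then
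$$f_{z*u}=f_z+f_u,\qquad f_{r\cdot u}=r^nf_u. \tag{7}$$

The second formula is clear. For the first, write $\delta(a)=\sum a_0\otimes a_1$. Then
$$(z*u)(a)\,(z*u)(b)=\sum\bigl(z(a_0b_0)+f_z(\bar a_0,\bar b_0)t^n\bigr)\bigl(u(a_1b_1)+f_u(a_1,b_1)t^n\bigr).$$
Now use that $t^{n+1}=0$ and that both $z$ and $u$ reduce to the counit modulo $t$.

By (7), the classes $[f_u]$ of the $n$-buds of $U$ over $R$ form a subgroup $T_n\subset E_n$. We shall show that $T_n=E_n$.

**Lemma 4.4.** *The subgroup $T_n$ is an $R$-submodule of $E_n$.*

*Proof.* Let $u$ be an $n$-bud of $U$ over $R$. We first show that
$$\binom nd r^d\,[f_u]\in T_n\qquad\text{for all } r\in R \text{ and } 1\le d\le n. \tag{8}$$

For $\sigma\in\frac1{n!}\mathbb Z_{\ge0}$, let $\Lambda_\sigma\subset R[x,t]/(t^{n+1})$ be the subalgebra spanned by the $x^it^j$ with $i\ge\sigma j$. Let $\pi_\sigma$ be its projection onto the span of the monomials with $i=\sigma j$. This is an idempotent algebra endomorphism of $\Lambda_\sigma$. If an $n$-bud $v$ over $R[x]$ takes values in $\Lambda_\sigma$, then $\pi_\sigma v$ is an $n$-bud. Its defect is the term of $f_v$ of $x$-degree $\sigma n$.

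Starting from $v_0=(1+x)\cdot u$, define
$$v_{\sigma+1/n!}=v_\sigma*(\pi_\sigma v_\sigma)^{-1}.$$
Inductively, $v_\sigma$ takes values in $\Lambda_\sigma$. Indeed, $\pi_\sigma$ sends the right side to $e$. So its values on $K_+$ involve only monomials with $i/j>\sigma$ and $1\le j\le n$, and these satisfy $i/j\ge\sigma+1/n!$.

By (7), the defect of $v_\sigma$ consists of the terms of $(1+x)^nf_u$ of degree at least $\sigma n$. Thus $\pi_{d/n}v_{d/n}$ has defect $\binom ndx^df_u$. Substituting $x=r$ proves (8).

Let $R_0=\{r\in R:rT_n\subset T_n\}$, a subring of $R$. Taking $d=1$ in (8) gives $nR\subset R_0$. For a prime $p\mid n$, take $d$ to be the largest power of $p$ dividing $n$. Then $\binom nd$ is prime to $p$, and every element of $R/pR$ is a $d$-th power. Hence $R_0+pR=R$.

So the abelian group $R/R_0$ is killed by $n$, and is $p$-divisible for every $p\mid n$. It is therefore zero. ∎

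**Lemma 4.5.** *For a perfect field $\kappa$ over $R$, every class in $E_n(\kappa)$ is the defect class of an $n$-bud of $U$ over $\kappa$.*

*Proof.* Apply (6) over $\kappa$ to the presentation (5). It identifies $E_n(\kappa)$ with $\kappa^S$, where $S=\{i\le s:q_i\deg x_i=n\}$.

Given $(c_i)\in\kappa^S$, send $x_i$ to $c_it^{\deg x_i}$ for $i\in S$, and to $0$ otherwise. This defines a graded algebra map $K\to\kappa[t]/(t^n)$. Lift it to an $n$-bud. The defect of this bud represents the pullback of the extension $\kappa[t]/(t^{n+1})\to\kappa[t]/(t^n)$. Its class is found by evaluating the relations, and equals $(c_i^{q_i})_{i\in S}$. Since $\kappa$ is perfect, every class occurs. ∎

**Lemma 4.6.** *We have $T_n=E_n$ for all $n\ge1$.*

*Proof.* Assume by induction that $T_j=E_j$ for $j<n$. By Lemmas 4.3 and 4.4 and Nakayama's lemma, it suffices to show that $T_n\to E_n(R/\mathfrak m)$ is onto for each maximal ideal $\mathfrak m$.

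In residue characteristic $0$ the target vanishes, by (5) and (6). Otherwise $\kappa=R/\mathfrak m$ is perfect, by (b). By Lemma 4.5 it then suffices to lift every $n$-bud of $U$ from $\kappa$ to $R$.

We show by induction on $j\le n$ that $j$-buds lift. A $1$-bud is just a linear form on $K_1$, so $1$-buds lift. Let $j<n$, and let $\bar u$ be a $(j+1)$-bud over $\kappa$. Lift its truncation to a $j$-bud $u$ over $R$. The truncation has zero defect, so $f_u$ takes values in $\mathfrak m$.

By Lemmas 4.2 and 4.3 and the equality $T_j=E_j$, the class of $f_u$ in $E_j(\mathfrak m)=E_j\otimes\mathfrak m$ can be written as
$$\sum_i[f_{v_i}]\otimes r_i^{\,j},$$
with $r_i\in\mathfrak m$ and with $j$-buds $v_i$ over $R$.

Each $r_i\cdot v_i$ reduces to $e$ modulo $\mathfrak m$. So $u*\prod_i(r_i\cdot v_i)^{-1}$ has the same reduction as $u$. By (7), its defect is the coboundary of an $\mathfrak m$-valued form $g$. Adding $g\,t^j$ makes the defect zero and does not change the reduction. Finally, extend this to a $(j+1)$-bud by lifting the values of $\bar u$ on the projective module $K_{j+1}$. ∎

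**Proof of Proposition 4.1.** The torsor $Z$ has a $1$-bud. Given an $n$-bud $z$, Lemma 4.6 provides an $n$-bud $u$ of $U$ with $[f_u]=-[f_z]$. By (7), the bud $z*u$ can be corrected to have zero defect, and it then lifts to an $(n+1)$-bud. So for every $n$ there is a graded $R[t]$-algebra map $\mathcal C\to R[t]/(t^{n+1})$.

Take $n$ at least as large as the degrees of all generators and relations in a finite homogeneous presentation of $\mathcal C$. Then this map lifts to an $R[t]$-algebra map $\mathcal C\to R[t]$. Setting $t=1$ gives a point of $Z(R)$. ∎

## 5. Splitting without a covering

**Proof of Theorem B, (a)⇒(b)⇒(c)⇒(d).** Assume (a). The formula $F(x_0,x_1)=x_0^p+px_1$ shows that Frobenius is surjective on $R/pR$.

Let $\mathfrak m$ be a maximal ideal containing $p$, and solve $F(x_0,x_1,x_2)=(0,1)$. Modulo $p$, the map $F$ raises coordinates to the $p$-th power. So $x_0\in\mathfrak m$ and $x_1\notin\mathfrak m$. From $px_1=-x_0^p\in\mathfrak m^2$ we get $p\in\mathfrak m^2$. This proves (b).

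Assume (b). For a finitely presented gerbe, the group $G$ of §2 is finitely presented, and so is $G^Q$. By §3, $G^Q$ is flat and $\operatorname{Spl}(\varphi)$ is a $G^Q$-torsor. Proposition 4.1 gives (c).

Statement (d) is a special case of (c), since flat affine groups of finite type over $\mathbb Z$ have enough dualizable representations [W, §1.2]. ∎

**Proof of Corollary B′.** Let $R_1$ be the tensor product of the algebras $R[x]/(x^\ell-r)$ over all $r\in R$ and all primes $\ell$. Iterate this construction, and let $R_\infty$ be the union. Every element of $R_\infty$ is an $\ell$-th power for every prime $\ell$. So $R_\infty$ satisfies (b), and $\varphi$ splits over it. Since $\operatorname{Spl}(\varphi)$ is finitely presented, the splitting is defined after adjoining finitely many of the roots.

In characteristic $p$, condition (b) only requires Frobenius to be surjective. So it suffices to use $\ell=p$. Alternatively, replace $R_\infty$ by the colimit of $R$ along Frobenius, which gives the last assertion. ∎

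**Proof of Theorem C, (a)⇒(b).** The ring $R$ satisfies condition (b) of Theorem B. Let $\varphi$ be a filtered fiber functor on $\mathcal T$ over $R$.

Consider pairs $(\mathcal T',s)$, where $\mathcal T'\subset\mathcal T$ is a full Tannakian subcategory closed under subquotients and $s$ is a splitting of $\varphi|_{\mathcal T'}$. The subcategory generated by the unit object gives such a pair, and chains have unions. By Zorn's lemma there is a maximal pair $(\mathcal T',s)$.

Suppose that some object $V$ is not in $\mathcal T'$. Let $\mathcal T''$ be generated by $\mathcal T'$ and $V$. Let $G',G''$ and $X',X''$ be the groups and torsors that §2 attaches to the two restrictions of $\varphi$.

The restriction map $G''\to G'$ is faithfully flat [SR, III.3.3.3], [Z1, §2.3]. Its kernel $N$ is therefore flat, and we claim that it is finitely presented. Any two fiber functors are fpqc-locally isomorphic [D, 1.13], so it suffices to check this for a fiber functor $\omega$ over a field. There $N$ acts faithfully on $\omega(V)$, and so is a closed subgroup of $\operatorname{GL}(\omega(V))$.

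Now $X''\to X'$ is a pointed $N$-torsor. By Proposition 3.1 and Lemma 2.1,
$$\operatorname{Spl}(\varphi|_{\mathcal T''})\longrightarrow\operatorname{Spl}(\varphi|_{\mathcal T'})$$
is a torsor under the finitely presented flat group $N^Q$. By Proposition 4.1, its fiber over $s$ has an $R$-point. This contradicts maximality, so $\mathcal T'=\mathcal T$.

For the last assertion of Theorem C, take the identity covering in characteristic $0$. In characteristic $p$, take the algebra $R_\infty$ constructed above with $\ell=p$ only. Its spectrum is faithfully flat and universally homeomorphic over $\operatorname{Spec}R$, and its Frobenius is surjective. ∎

## 6. Sharpness

All the converses come from one construction. Let $\mathbb G_m$ act on a flat affine group $U$, and put $G=U\rtimes\mathbb G_m$. Let $\mu:D\to\mathbb G_m$ be a character, through which $D$ acts on $U$. Let $Z\to\mathbb A_R$ be a pointed $U$-torsor.

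The $G$-torsor $Z\times^UG$, with the action $d\cdot[z,g]=[dz,\mu(d)g]$, is a filtered object $\varphi$ of $BG$. The base point of $Z$ identifies $\operatorname{gr}\varphi$ with $G$, on which $D$ acts by left multiplication through $\mu$. Hence $X_\varphi$ is $Z\times^UG$ with the action
$$[z,g]\mapsto[dz,\mu(d)g\mu(d)^{-1}].$$
That is, $X_\varphi\cong Z\times\mathbb G_m$, with trivial action on the second factor. By Lemma 2.1,
$$\operatorname{Spl}(\varphi)\ \text{ is the fiber of } Z^Q \text{ over } 1. \tag{9}$$

**Proof of the second part of Theorem A.** Suppose that $\Gamma$ is not weakly unperforated. Multiplying a witness by one prime at a time, we find $\gamma\notin Q$ and a prime $p$ with $p\gamma\in Q$.

Take $R=\mathbb F_p$, $U=\alpha_p$ and $\mu=\gamma$. Let $Z$ be given by $z^p=t^{p\gamma}$, with $\deg z=\gamma$, pointed by $z=0$ over $0$. On $Z^Q$ we have $z=0$, and hence $t^{p\gamma}=0$. By (9), $\operatorname{Spl}(\varphi)$ is empty. ∎

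**Proof of Theorem B, (d)⇒(a), and of Theorem C, (b)⇒(a).** The homomorphism $F:W_{n+1}\to W_n$ is faithfully flat over $\mathbb Z$, by the fiberwise criterion. Indeed, in characteristic $p$ it is $(x_0,\dots,x_n)\mapsto(x_0^p,\dots,x_{n-1}^p)$. In other characteristics it is a projection in ghost coordinates.

So $U=\ker F$ is flat, affine and of finite type over $\mathbb Z$. Let $\mathbb G_m$ act by multiplication by Teichmüller representatives, so that $\deg x_i=p^i$. Take $\Gamma=\mathbb Z$ and $\mu=\mathrm{id}$. For $a\in W_n(R)$ put
$$Z=\{(x,t)\in W_{n+1}\times\mathbb A^1_R:\ F(x)=[t^p]\,a\}.$$
This is a pointed $U$-torsor over $\mathbb A^1_R$. All its coordinates have positive degree, so $Z^Q=Z$. By (9), $\operatorname{Spl}(\varphi)=F^{-1}(a)$.

Thus (d) of Theorem B forces $F$ to be surjective on $R$-points. Over a field $k$ of characteristic $p$, take $n=1$ and $\mathcal T=\operatorname{Rep}_k(G_k)$. A splitting then gives a $p$-th root of $a\in R$. So (b) of Theorem C forces Frobenius to be surjective. ∎

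**Remark.** Finite presentation cannot be dropped from Theorem B(c). The same construction with Witt vectors of infinite length gives a flat affine group over $\mathbb Z$, and realizes every fiber of $F:W\to W$ as a scheme of splittings. The ring $\mathcal O_{\mathbb C_p}$ is Witt-perfect, but $F$ is not surjective on $W(\mathcal O_{\mathbb C_p})$ [DK].
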